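\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The general solution of the second case of a problem posed by \'Elie Cartan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a local classification of the pairs of smooth surfaces in euclidean space that correspond with the same lines of curvature and interchanged principal curvatures. No conformality is assumed. Unless the surfaces are totally umbilic, their umbilic points are the zeros of a holomorphic quadratic differential, and near any other point the pair is obtained from free data: one holomorphic function, four smooth functions of one variable and four constants. We also find a Lax pair and a B\"acklund transformation for the problem, show that its closed solutions of genus zero are round spheres, and construct non-congruent solutions of genus one.
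\end{abstract}

\section{Introduction}

Among the problems treated by \'E. Cartan in \cite{Cartan} is that of finding two non-congruent surfaces in $\mathbb{R}^3$ and a diffeomorphism between them that preserves the lines of curvature, the mean curvature and the Gaussian curvature. Such a map either keeps the two principal curvatures or interchanges them.

In the first case the surfaces have the same shape operator, and much is known, see Bryant \cite{Br} and Ferapontov \cite{Fer}. The second case was taken up by Mart\'{\i}nez and Roitman \cite{MR}, who named it C2. They solved it with dual pairs of \emph{Ribaucour surfaces}, that is, surfaces whose middle spheres cut a fixed sphere in great circles. Their main theorem says that an umbilic free solution is of this kind if the diffeomorphism is conformal for the third fundamental forms. They presented it as a first step towards a classification, and asked for other solutions. The later work that we know of, see \cite{CC} and its references, studies classes of surfaces defined by analogy with Ribaucour surfaces and does not treat the general problem.

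A few other solutions are in fact classical. One is a surface of constant mean curvature together with its associate of opposite Hopf differential. Another is a surface of constant positive curvature together with its Hazzidakis transform, see \cite{Ei}. So the real question is to find all of them.

In this work we remove the conformality hypothesis. We prove (Theorem \ref{classification}) that a solution of C2 is totally umbilic or has isolated umbilic points, and that near any non-umbilic point it comes from a unique set of data, consisting of one holomorphic function, four smooth functions of one variable and four constants. Conversely, any such data on a small enough disc produce a solution, through a convergent iteration of explicit integral operators.

Cartan's method counts the real analytic solutions. We know his count only at second hand: it is quoted in \cite{MR} as four functions of one variable for both cases, and in \cite{Br} as six for the first. Our data amount to six real functions, and they also describe the non-analytic solutions. The reason is that C2 is equivalent to a semilinear system with constant characteristics, four of them real and two imaginary.

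In section \ref{pairs} we derive the structure equations and a holomorphic quadratic differential. As in Hopf's theorem \cite{Ho}, and in the work of Lawson and Tribuzy on Bonnet's problem \cite{LT}, it shows that closed solutions of genus zero are round.

In section \ref{examples} we show that C2 is the compatibility condition of a linear system with a parameter, and use this system to transform solutions into solutions. We then give explicit examples, among them non-congruent analytic tori, one of which is embedded. For Bonnet's problem, tori were found in \cite{BHS}; ours are much more elementary.

In section \ref{conformal} we return to the conformal case. The theorem of \cite{MR}, as stated in the arXiv version, needs two amendments: parallel surfaces must be allowed, and a family built from minimal surfaces must be added.

Section \ref{general} contains the proof of the classification. It depends only on section \ref{pairs}.

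\section{C2 pairs and their umbilic points}
\label{pairs}

In this section we write the Gauss and Codazzi equations of both surfaces as a single first order system, and show that the umbilic points are isolated.

\subsection{Definition and structure equations}

We use the diffeomorphism to parametrize both surfaces by one connected surface $\Sigma$. Thus $X,X^*:\Sigma\to\mathbb{R}^3$ are $C^\infty$ immersions with unit normals $N,N^*$. The shape operator of $X$ is defined by $dN=-dX\circ S$, its fundamental forms are $I,II,III$, and its mean and Gaussian curvatures are $H,K$. A star marks the same objects for $X^*$.

\begin{definition}
$(X,X^*)$ is a C2 pair if $S^*=(\operatorname{tr}S)\,\mathrm{Id}-S$.
\end{definition}

This says that $S$ and $S^*$ have the same eigenvectors and interchanged eigenvalues. If $X^*$ is the composition of $X$ with an isometry, then $S^*=\pm S$. Hence the two immersions are non-congruent as soon as there is a non-umbilic point with $H\neq0$.

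Near a non-umbilic point take curvature line coordinates $(u,v)$ such that $S=\operatorname{diag}(k_1,k_2)$ with $k_1>k_2$. Then
\[
I=E^2du^2+G^2dv^2,\qquad I^*=E^{*2}du^2+G^{*2}dv^2
\]
with positive $E,G,E^*,G^*$, and the Codazzi equations are
\begin{equation}\label{codazzi}
\begin{aligned}
(k_1E)_v&=k_2E_v,& (k_2G)_u&=k_1G_u,\\
(k_2E^*)_v&=k_1E^*_v,& (k_1G^*)_u&=k_2G^*_u.
\end{aligned}
\end{equation}
As observed in \cite{MR}, they imply that $(k_1-k_2)EE^*$ depends only on $u$ and $(k_1-k_2)GG^*$ only on $v$. After reparametrizing $u$ and $v$ we have
\begin{equation}\label{normal}
(k_1-k_2)EE^*=(k_1-k_2)GG^*=1.
\end{equation}
We call such coordinates \emph{normal}. They are unique up to signs and additive constants. We write $z=u+iv$.

By (\ref{normal}) we can define $\phi$ by $e^{2\phi}=G^*/E=E^*/G$. Put
\[
\Psi=\begin{pmatrix}p&q\\ a&b\end{pmatrix}
=e^{\phi}\begin{pmatrix}k_1E&k_2G\\ E&G\end{pmatrix}.
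\]
Then $a,b>0$, $\det\Psi=1$ and
\begin{equation}\label{forms}
\begin{aligned}
I&=e^{-2\phi}(a^2du^2+b^2dv^2),& II&=e^{-2\phi}(ap\,du^2+bq\,dv^2),\\
I^*&=e^{2\phi}(b^2du^2+a^2dv^2),& II^*&=e^{2\phi}(bq\,du^2+ap\,dv^2).
\end{aligned}
\end{equation}
We also introduce the rotation coefficients
\begin{equation}\label{rotation}
\beta=E_v/G,\quad \gamma=G_u/E,\quad \beta^*=E^*_v/G^*,\quad \gamma^*=G^*_u/E^*.
\end{equation}

\begin{proposition}\label{structure}
In normal coordinates, a C2 pair satisfies
\begin{equation}\label{frame}
d\Psi=\Psi\Theta,\qquad
\Theta=\begin{pmatrix}-\phi_u&\gamma\\ \gamma^*&\phi_u\end{pmatrix}du
+\begin{pmatrix}\phi_v&\beta^*\\ \beta&-\phi_v\end{pmatrix}dv,
\end{equation}
\begin{equation}\label{gauss}
\gamma_u+\beta_v=-e^{-2\phi}pq,\qquad \gamma^*_u+\beta^*_v=-e^{2\phi}pq.
\end{equation}
Conversely, let $\phi,\beta,\gamma,\beta^*,\gamma^*,\Psi$ solve (\ref{frame}) and (\ref{gauss}) on a simply connected domain, with $\det\Psi=1$ and $a,b>0$. Then (\ref{forms}) are the fundamental forms of a C2 pair in normal coordinates. Each of its two immersions is unique up to an isometry of $\mathbb{R}^3$.
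\end{proposition}

\begin{proof}
Let $\mathbf a,\mathbf b$ be the columns of $\Psi$. Equation (\ref{frame}) can be written as
\[
(e^{-\phi}\mathbf a)_v=\beta e^{-\phi}\mathbf b,\quad
(e^{-\phi}\mathbf b)_u=\gamma e^{-\phi}\mathbf a,\quad
(e^{\phi}\mathbf b)_v=\beta^* e^{\phi}\mathbf a,\quad
(e^{\phi}\mathbf a)_u=\gamma^* e^{\phi}\mathbf b.
\]
The second components of these equations are (\ref{rotation}), and the first components are then (\ref{codazzi}). Equations (\ref{gauss}) are the two Gauss equations. The converse is Bonnet's theorem, since (\ref{forms}) gives $S=\operatorname{diag}(p/a,q/b)$ and $S^*=\operatorname{diag}(q/b,p/a)$, and $\det\Psi=1$ gives (\ref{normal}).
\end{proof}

The compatibility condition of (\ref{frame}) is $d\Theta+\Theta\wedge\Theta=0$. Entry by entry it reads
\begin{equation}\label{flat}
\begin{aligned}
2\phi_{uv}&=\beta^*\gamma^*-\beta\gamma,\\
\beta_u-\gamma^*_v&=-2(\phi_u\beta+\phi_v\gamma^*),\\
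\beta^*_u-\gamma_v&=2(\phi_u\beta^*+\phi_v\gamma).
\end{aligned}
\end{equation}

\subsection{A holomorphic quadratic differential}

The conformal structure adapted to a C2 pair is that of the geometric mean of its two metrics. Let $R$ be the positive $I$-self-adjoint operator with $I^*=I(R^2\cdot,\cdot)$. Then $\widehat I=I(R\,\cdot,\cdot)$ is a smooth metric on all of $\Sigma$. With the orientation given by $N$, it makes $\Sigma$ a Riemann surface.

\begin{theorem}\label{hopf}
For any C2 pair, $\widehat I((S-S^*)\cdot,\cdot)$ is the real part of a holomorphic quadratic differential $Q$, whose zeros are the umbilic points. Hence the pair is totally umbilic or its umbilic points are isolated. If $\Sigma$ is closed and of genus zero, both surfaces are round spheres of the same radius. If $\Sigma$ is closed and of positive genus, there are $-2\chi(\Sigma)$ umbilic points, counted with multiplicity.
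\end{theorem}

\begin{proof}
The operator $S=(\operatorname{tr}S)\mathrm{Id}-S^*$ is self-adjoint for both $I$ and $I^*$. So it commutes with $R^2$, hence with $R$, and is self-adjoint for $\widehat I$. The form $\widehat I((S-S^*)\cdot,\cdot)$ is therefore symmetric and trace free. It is the real part of a smooth quadratic differential $Q$, which vanishes exactly where $S=S^*$, that is, at the umbilic points.

In positively oriented normal coordinates, (\ref{normal}) gives
\[
\widehat I=EE^*du^2+GG^*dv^2=\frac{|dz|^2}{k_1-k_2},\qquad
\widehat I((S-S^*)\cdot,\cdot)=du^2-dv^2.
\]
Thus $z$ is a holomorphic coordinate and $Q=dz^2$. So $\bar\partial Q=0$ at the non-umbilic points, and trivially in the interior of the umbilic set. These two open sets have dense union, so $\bar\partial Q=0$ everywhere.

On a closed Riemann surface a non-zero holomorphic quadratic differential has $-2\chi(\Sigma)$ zeros, which forces $Q=0$ in genus zero. Finally, $Q=0$ on a closed $\Sigma$ means that both immersions cover round spheres with $S=S^*$, and then $\Sigma$ has genus zero.
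\end{proof}

\section{Transformations and explicit C2 pairs}
\label{examples}

The aim of this section is to produce solutions explicitly, first by transforming known ones and then directly.

\subsection{A Lax pair and Ribaucour transformations}

Lax pairs are known for the first case of Cartan's problem \cite{Fer} and for the O surfaces of Schief and Konopelchenko \cite{SK}, and the construction below is in the same spirit. The formula for a Ribaucour transform is classical, see \cite{DT}. What we need to do is to couple the transforms of two surfaces.

Let $X,X^*$ be immersions of a simply connected surface and let $t,t^*$ be non-zero constants. For $\mathbb{R}^3$-valued functions $Z,Z^*$ and real functions $\xi,\xi^*$, put $\nu=\langle Z,N\rangle$, $\nu^*=\langle Z^*,N^*\rangle$ and consider the linear system
\begin{equation}\label{lax}
\begin{aligned}
dZ&=t(\nu^*dX-\xi^*dN),& d\xi&=\langle Z,dX\rangle,\\
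dZ^*&=t^*(\nu\,dX^*-\xi\,dN^*),& d\xi^*&=\langle Z^*,dX^*\rangle.
\end{aligned}
\end{equation}

\begin{proposition}\label{backlund}
System (\ref{lax}) is completely integrable if and only if $(X,X^*)$ is a C2 pair. In that case
\[
J=\frac{|Z|^2}{2t}-\frac{|Z^*|^2}{2t^*}-\xi\nu^*+\xi^*\nu
\]
is a first integral. For every solution with $J=0$, the maps
\[
\widetilde X=X-\frac{2\xi}{|Z|^2}Z,\qquad
\widetilde X^*=X^*-\frac{2\xi^*}{|Z^*|^2}Z^*
\]
form a C2 pair wherever they are defined and immersed.
\end{proposition}

\begin{proof}
The system implies $d\nu=-d\xi\circ S$ and $d\nu^*=-d\xi^*\circ S^*$. Any one-forms $\alpha,\alpha'$ on a surface satisfy $(\alpha\circ S)\wedge\alpha'+\alpha\wedge(\alpha'\circ S)=(\operatorname{tr}S)\,\alpha\wedge\alpha'$. Therefore
\[
d(\nu^*dX-\xi^*dN)=\big(d\xi^*\circ((\operatorname{tr}S)\mathrm{Id}-S-S^*)\big)\wedge dX.
\]
The value of $d\xi^*$ at a point is arbitrary, so the equation for $Z$ is compatible exactly for C2 pairs. The same holds for $Z^*$. The equations for $\xi,\xi^*$ are compatible because the fundamental forms are symmetric.

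Put $\omega=|Z|^2/2t$ and $\omega^*=|Z^*|^2/2t^*$. Then $d\omega=\nu^*d\xi-\xi^*d\nu$ and $d\omega^*=\nu\,d\xi^*-\xi\,d\nu^*$, which gives $dJ=0$.

Let $P$ be the reflection in $Z^\perp$ and $\widetilde N=PN=N-2\nu Z/|Z|^2$. Using $d(Z/|Z|^2)=P\,dZ/|Z|^2$ and $dZ=t\,dX\circ(\nu^*+\xi^*S)$, we get
\[
\omega\,d\widetilde X=P\,dX\circ(\omega-\xi\nu^*-\xi\xi^*S),\qquad
\omega\,d\widetilde N=-P\,dX\circ((\omega+\xi^*\nu)S+\nu\nu^*).
\]
So $\widetilde N$ is normal to $\widetilde X$, and the new shape operator is $F(S)$, where
\[
F(k)=\frac{(\omega+\xi^*\nu)k+\nu\nu^*}{\omega-\xi\nu^*-\xi\xi^*k}.
\]
The equation $J=0$ says that $F$ is unchanged when starred and unstarred letters are exchanged. Hence $\widetilde X^*$ has shape operator $F(S^*)$. The operators $F(S)$ and $F(S^*)$ again have the same eigenvectors and interchanged eigenvalues.
\end{proof}

For instance, the cylinders $(\cos u,\sin u,v)$ and $(\cos v,\sin v,u)$ form a C2 pair. In their principal frames (\ref{lax}) has constant coefficients, so its transforms are given by elementary functions.

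\subsection{Pairs of tubes and closed examples}

Let $\mathbf e(t)=(\cos t,\sin t)$ and let $L$ be a real $2\times2$ matrix. Take a regular space curve $c(v)$ with an orthonormal normal frame $n_1,n_2$ such that $n_i'=-\kappa_ic'$, and a second curve $c^*(u)$ with a frame of the same kind. We require
\[
(\kappa_1,\kappa_2)=L\,\mathbf e(v),\qquad (\kappa_1^*,\kappa_2^*)=L^{T}\mathbf e(u).
\]
The speeds $|c'|$ and $|c^{*\prime}|$ can be any positive functions, since the curves and frames are then found from linear differential equations.

\begin{proposition}\label{tubes}
If $\delta>0$ and $\delta\|L\|<1$, the tubes
\[
X=c+\delta(n_1\cos u+n_2\sin u),\qquad X^*=c^*+\delta(n_1^*\cos v+n_2^*\sin v)
\]
form a C2 pair.
\end{proposition}

\begin{proof}
Take $N=(c-X)/\delta$, $N^*=(c^*-X^*)/\delta$ and $h=\langle L\mathbf e(v),\mathbf e(u)\rangle$. Then $N_u=-X_u/\delta$, $X_v=(1-\delta h)c'$ and $N_v=hc'$. So $S=\operatorname{diag}(1/\delta,-h/(1-\delta h))$. The same computation for $X^*$ exchanges $u$ and $v$ and gives the same function $h$.
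\end{proof}

These examples show that the rigidity in Theorem \ref{hopf} stops at genus zero.

\begin{theorem}\label{tori}
There are real analytic C2 pairs of immersions of a torus whose images are not congruent. They can be chosen so that neither immersion is a multiple covering of its image. They can also be chosen so that $X$ is an embedding.
\end{theorem}

\begin{proof}
Take $L=\operatorname{diag}(1,0)$ and $\delta<1/2$. Both curves are then plane curves of curvature $\cos t$ at parameter $t$. In complex notation such a curve is given by $c'=\lambda e^{i\vartheta}$, $\vartheta'=\lambda\cos t$, with any speed $\lambda(t)>0$, and its frame consists of $ie^{i\vartheta}$ and a constant vector. The image of a tube determines its core curve, as the locus of centres of its principal curvature of largest absolute value.

Let $\lambda=j$ be a positive zero of the Bessel function $J_0$. Then $\vartheta=j\sin t$ and $\int_0^{2\pi}c'\,dt=2\pi jJ_0(j)=0$. This gives a closed curve $\Gamma_j$ of length $2\pi j$ and rotation index zero. It is not multiply covered, since its curvature has least period $2\pi$. Taking $c=\Gamma_j$ and $c^*=\Gamma_{j'}$ with $j\ne j'$, we obtain the first kind of pair on $\mathbb{R}^2/2\pi\mathbb{Z}^2$.

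Next let $\lambda=(3+2\cos t)/n$ with $n\geq2$ an integer, so that $\vartheta=(t+3\sin t+\frac12\sin2t)/n$. We fix the constant of integration by $c(t+2\pi)=e^{2\pi i/n}c(t)$. Then $c$ has period $2\pi n$ and, uniformly in $t$,
\[
(e^{2\pi i/n}-1)c(t)=\int_t^{t+2\pi}c'=\frac{6\pi}{n}e^{it/n}(1+O(1/n)).
\]
Hence $c=-3ie^{it/n}(1+O(1/n))$ and $c'/c=\frac{i\lambda}{3}(1+O(1/n))$. For large $n$ the argument of $c$ is strictly increasing and grows by $2\pi$ in a period, so $c$ is simple.

With this $c$ and $c^*=\Gamma_j$ we get a pair on $\mathbb{R}^2/(2\pi\mathbb{Z}\times2\pi n\mathbb{Z})$, and $X$ is an embedding for small $\delta$. The images are not congruent, because a curve of rotation index zero cannot run along a simple closed curve.
\end{proof}

\section{The conformal case}
\label{conformal}

We now assume, as in \cite{MR}, that there are no umbilic points, that $K\ne0$ and that $III^*=\rho^{-2}III$ for a positive function $\rho$.

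Recall that $X=\nabla s+sN$, where $s=\langle X,N\rangle$ is the support function, and that $\operatorname{Hess}s+s\,\mathrm{Id}=-S^{-1}$. Here $\nabla$, $\operatorname{Hess}$ and $\Delta$ refer to $III$. The dual Ribaucour pairs of \cite{MR} are those with $s=\rho$ and $s^*=\rho^{-1}$.

\begin{theorem}\label{conformalthm}
Under these assumptions, locally and after translating the two surfaces, a C2 pair has one of the following forms, where $\lambda\neq0$, $c$ and $c^*$ are constants.
\begin{enumerate}
\item[(a)] $s=\lambda\rho+c$ and $s^*=\lambda\rho^{-1}+c$. That is, the pair is parallel to a homothetic copy of a dual Ribaucour pair, which may have singular points.
\item[(b)] $N^*$ is the composition of $N$ with a conformal transformation of $\mathbb{S}^2$, and $s=\rho\eta^*+c$, $s^*=\rho^{-1}\eta+c^*$. Here $\eta,\eta^*$ are support functions of minimal surfaces with Gauss maps $N,N^*$ and opposite second fundamental forms.
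\end{enumerate}
Conversely, (a) defines a C2 pair wherever it defines immersions, and so does (b) for exactly one value of $c^*$.
\end{theorem}

\begin{proof}
By (\ref{forms}), $III=e^{-2\phi}(p^2du^2+q^2dv^2)$ and $III^*=e^{2\phi}(q^2du^2+p^2dv^2)$. So $q=\pm p$ and $\rho=e^{-2\phi}$. Write $III=e^{2\tau}|dz|^2$ and $III^*=e^{2\tau^*}|dz|^2$. Let $\mathcal HF=F_{zz}-2\tau_zF_z$ be the $(2,0)$ part of the Hessian, and define $\mathcal H^*$ with $\tau^*$. Since $e^{2\tau}=\rho p^2$ and $1/k_2-1/k_1=1/(pq)$, we have
\begin{equation}\label{hs}
\mathcal Hs=\kappa\rho,\qquad \mathcal H^*s^*=-\kappa\rho^{-1},\qquad \kappa=\pm\tfrac14.
\end{equation}
From $\tau_{z\bar z}=-e^{2\tau}/4$ and $\tau^*=\tau-\log\rho$ we get, for any function $F$,
\begin{equation}\label{ident}
(\Delta F+2F)_z=4e^{-2\tau}(\mathcal HF)_{\bar z},\qquad
\mathcal H^*(F/\rho)=(\mathcal HF-\mu F)/\rho,
\end{equation}
where
\[
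\mu=\frac{\mathcal H\rho}{\rho}=(\tau_{zz}-\tau_z^2)-(\tau^*_{zz}-\tau_z^{*2}).
\]
The function $\mu$ is holomorphic. It is half the difference of the Schwarzian derivatives of the two Gauss maps.

If $F$ is real and $\mathcal HF=0$, then (\ref{ident}) shows that $\Delta F+2F$ is a constant $2c$. Then $\nabla F+(F-c)N$ is a constant vector $v_0$, and $F=c+\langle v_0,N\rangle$. The last term can be removed from a support function by a translation.

By (\ref{hs}) and (\ref{ident}), the real function $(\Delta s+2s)_{z\bar z}$ equals $4\kappa e^{-2\tau}\rho\bar\mu$. Hence $\mu$ is a real constant.

Suppose $\mu\ne0$ and put $\lambda=\kappa/\mu$. Then $\mathcal H(s-\lambda\rho)=0$ and $\mathcal H^*(s^*-\lambda\rho^{-1})=0$. After translations, $s=\lambda\rho+c$ and $s^*=\lambda\rho^{-1}+c^*$. Since $III^*$ has curvature one, $\rho^2+\rho\Delta\rho=1+|\nabla\rho|^2$, and likewise for $\rho^{-1}$. Thus
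\begin{equation}\label{trace}
\Delta\rho+2\rho=\rho+\rho^{-1}+|\nabla\rho|^2/\rho=\Delta^*\rho^{-1}+2\rho^{-1}.
\end{equation}
The sums of the radii of curvature of $X$ and $X^*$ agree, so $c=c^*$. This is (a).

Suppose $\mu=0$. The Gauss maps then differ by a conformal transformation of $\mathbb{S}^2$, and $\mathcal H^*(s/\rho)=\kappa$. By the first identity in (\ref{ident}), applied to $III^*$, we have $s/\rho=\eta^*+c'$ with $c'$ constant, $\Delta^*\eta^*+2\eta^*=0$ and $\mathcal H^*\eta^*=\kappa$. As $\mathcal H(c'\rho)=0$, a translation gives $s=\rho\eta^*+c$. In the same way $s^*=\rho^{-1}\eta+c^*$ with $\Delta\eta+2\eta=0$ and $\mathcal H\eta=-\kappa$. This is (b).

For the converse, (\ref{ident}) gives $e^{-2\tau}\mathcal Hs=-e^{-2\tau^*}\mathcal H^*s^*$ in both cases. So the trace free parts of $S^{-1}$ and $S^{*-1}$ are opposite. In case (a) their traces agree by (\ref{trace}). In case (b), choose $z$ so that $\mathcal H^*\eta^*=\kappa$. Then (\ref{hs}) holds, and $\Delta s+2s$ and $\Delta^*s^*+2s^*$ both have $z$-derivative $4\kappa e^{-2\tau}\rho_{\bar z}$. The traces differ by a constant, which vanishes for exactly one $c^*$.
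\end{proof}

\begin{remark}
Case (b) cannot be omitted. If $M$ is a minimal immersion with $K<0$ and $c\ne0$, then $M+cN$ and $-M+cN$ form, where they are regular, a non-congruent C2 pair with $\rho=1$. The middle spheres of $M+cN$ have constant radius and centres on $M$. They cannot cut a fixed sphere in great circles, since $M$ does not lie on a sphere.
\end{remark}

\section{The classification of solutions to C2}
\label{general}

We now make no assumption on the pair. Our plan is to diagonalize the structure equations, integrate each of them along its own characteristic, and solve the resulting integral equation. The constants of integration will be the data of the pair.

In normal coordinates define
\[
\zeta=(\beta+\beta^*)+i(\gamma+\gamma^*),\qquad w_1=\phi_u,\qquad w_2=\phi_v,
\]
\[
w_3=(\beta-\beta^*)+(\gamma-\gamma^*),\qquad w_4=(\beta-\beta^*)-(\gamma-\gamma^*),
\]
and the row vectors $x=e^{-\phi}(p,q)$ and $y=e^{\phi}(p,q)$. We collect them in
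\[
Y=(\zeta,w_1,w_2,w_3,w_4,x,y),
\]
a function with values in $\mathbb{R}^{10}$. The coefficients $\beta,\gamma,\beta^*,\gamma^*$ are linear functions of $Y$. So are the coefficients of $\theta=w_1du+w_2dv$, and those of $\Theta$ once $\phi_u,\phi_v$ are replaced by $w_1,w_2$.

Let $\partial_j$ be the derivative in the direction of the unit vector $\alpha_j$, where
\[
\alpha_1=i,\qquad \alpha_2=1,\qquad \alpha_3=(1+i)/\sqrt2,\qquad \alpha_4=(1-i)/\sqrt2.
\]
Take the sum and the difference of the last two equations in (\ref{flat}), and of the two equations (\ref{gauss}). We find that (\ref{flat}) and (\ref{gauss}), together with $d\theta=0$, are equivalent to
\begin{equation}\label{diagonal}
\zeta_{\bar z}=B_0(Y),\qquad \partial_jw_j=B_j(Y),\quad j=1,\dots,4,
\end{equation}
where the $B_j$ are the quadratic forms
\begin{align*}
B_0&=-w_1(\beta-\beta^*)+w_2(\gamma-\gamma^*)-\tfrac i2(x_1x_2+y_1y_2),\\
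B_1=B_2&=\tfrac12(\beta^*\gamma^*-\beta\gamma),\\
\sqrt2\,B_{3}&=-2w_1(\beta+\beta^*)-2w_2(\gamma+\gamma^*)+(y_1y_2-x_1x_2),\\
\sqrt2\,B_{4}&=-2w_1(\beta+\beta^*)-2w_2(\gamma+\gamma^*)-(y_1y_2-x_1x_2).
\end{align*}
The first row of (\ref{frame}) gives
\begin{equation}\label{xy}
dx=x(\Theta-\theta\,\mathrm{Id}),\qquad dy=y(\Theta+\theta\,\mathrm{Id}).
\end{equation}

We work on the closed disc $D_r=\{|z|\le r\}$ and write $\|\cdot\|$ for the supremum norm. The Cauchy transform
\[
Th(z)=-\frac1\pi\iint_{D_r}\frac{h(z')}{z'-z}\,dA(z')
\]
maps continuous functions to continuous functions, with $\|Th\|\le4r\|h\|$. For $k\ge0$ it maps $C^{k,1/2}(D_r)$ boundedly into $C^{k+1,1/2}(D_r)$, and there $(Th)_{\bar z}=h$; see \cite[Chapter I]{Ve}. For the real directions we put
\[
T_jh(z)=\langle z,\alpha_j\rangle\int_0^1h\big(z-\sigma\langle z,\alpha_j\rangle\alpha_j\big)\,d\sigma.
\]
Then $\partial_jT_jh=h$, and $T_jh$ vanishes on the diameter orthogonal to $\alpha_j$.

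\begin{definition}
A set of data on $D_r$ consists of a smooth function $f:D_r\to\mathbb{C}$ that is holomorphic in the interior, four smooth functions $g_j:[-r,r]\to\mathbb{R}$, a real number $\phi_0$, and a matrix $\Psi_0=\left(\begin{smallmatrix}p_0&q_0\\ a_0&b_0\end{smallmatrix}\right)$ of determinant one with $a_0,b_0>0$.
\end{definition}

Given a set of data, consider the integral equations
\begin{equation}\label{integral}
\begin{aligned}
\zeta&=f+TB_0(Y),\\
w_j&=g_j(\langle z,i\alpha_j\rangle)+T_jB_j(Y),\\
x(z)&=e^{-\phi_0}(p_0,q_0)+\int_{[0,z]}x(\Theta-\theta\,\mathrm{Id}),\\
y(z)&=e^{\phi_0}(p_0,q_0)+\int_{[0,z]}y(\Theta+\theta\,\mathrm{Id}),
\end{aligned}
\end{equation}
where $[0,z]$ is the straight segment. They have the form
\[
Y=Y_0+\mathcal B(Y,Y),
\]
where $Y_0$ collects the terms given by the data and $\mathcal B$ is a symmetric real bilinear operator.

\begin{lemma}\label{fixed}
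There is a universal constant $\varepsilon>0$ with the following property. If $r\|Y_0\|\le\varepsilon$, then (\ref{integral}) has exactly one continuous solution with $r\|Y\|\le2\varepsilon$. This solution is the limit in $C^\infty(D_r)$ of the sequence $Y_{n+1}=Y_0+\mathcal B(Y_n,Y_n)$.
\end{lemma}

\begin{proof}
Each component of $\mathcal B(Y,Y)$ is a finite sum of terms $\mathcal Ih$, where $h$ is a fixed quadratic form in $Y$. The operator $\mathcal I$ is either $T$ or of the type
\[
\mathcal Ih(z)=\ell(z)\int_0^1h(L_\sigma z)\,d\sigma,
\]
with $\ell$ a linear form of norm one and $L_\sigma$ linear maps of norm at most one. Hence $\|\mathcal B(Y,Y')\|\le Cr\|Y\|\|Y'\|$ with a universal $C$. If $8C\varepsilon\le1$, the map $Y\mapsto Y_0+\mathcal B(Y,Y)$ preserves the ball $r\|Y\|\le2\varepsilon$ and contracts distances in it by $1/2$. This gives existence, uniqueness and uniform convergence. All the $Y_n$ are smooth.

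It remains to bound derivatives without letting $\varepsilon$ depend on their order. Let $|h|_k$ be the supremum of the operator norm of the $k$-th differential of $h$, and let $\|h\|_k=\max_{j\le k}|h|_j$. Below, $C_k$ denotes constants that depend only on $k$ and $r$. We claim that
\[
|\mathcal Ih|_k\le r|h|_k+C_k\|h\|_{k-1},\qquad k\ge1.
\]
For the second type of operator this is Leibniz's rule. For $T$ it follows from $|Th|_k\le C_k\|h\|_{C^{k-1,1/2}}$, because the H\"older seminorm of exponent $1/2$ of $D^{k-1}h$ is at most $\delta|h|_k+2\delta^{-1}|h|_{k-1}$ for every $\delta>0$.

When we differentiate a quadratic form in $Y$ exactly $k$ times, only two terms contain $D^kY$, and the other factor in each is $Y$. Therefore
\[
|\mathcal B(Y,Y)|_k\le C'r\|Y\|\,|Y|_k+C_k\|Y\|_{k-1}^2,
\]
with $C'$ independent of $k$ and $r$. If we also ask that $4C'\varepsilon\le1$, then
\[
|Y_{n+1}|_k\le|Y_0|_k+\tfrac12|Y_n|_k+C_k\|Y_n\|_{k-1}^2.
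\]
By induction on $k$, the sequence $Y_n$ is bounded in every $C^k(D_r)$. As it converges uniformly, it converges in $C^\infty(D_r)$.
\end{proof}

We have imposed (\ref{xy}) only along rays, so we must check that nothing has been lost.

\begin{lemma}\label{recover}
Let $Y$ be a smooth solution of (\ref{integral}). There are unique $\phi$ and $\Psi$ on $D_r$ with
\[
d\phi=\theta,\qquad d\Psi=\Psi\Theta,\qquad \phi(0)=\phi_0,\qquad \Psi(0)=\Psi_0.
\]
They satisfy $\det\Psi=1$, $x=e^{-\phi}(p,q)$, $y=e^{\phi}(p,q)$ and (\ref{gauss}).
\end{lemma}

\begin{proof}
Differentiating the first two lines of (\ref{integral}) gives (\ref{diagonal}). Since $B_1=B_2$, the form $\theta$ is closed, and $\phi$ exists. The equations for $w_1$ and $w_2$, the real part of the equation for $\zeta$, and the sum of the equations for $w_3$ and $w_4$ do not involve $x$ or $y$. They are exactly (\ref{flat}). So $\Psi$ exists, and $\det\Psi=1$ because $\Theta$ is trace free.

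Along each ray from the origin, $e^{-\phi}(p,q)$ and $x$ solve the same linear differential equation with the same initial value. Hence they agree, and likewise $y=e^{\phi}(p,q)$. The remaining two real equations in (\ref{diagonal}) now become (\ref{gauss}).
\end{proof}

We can now state and prove the classification. Surfaces are taken up to isometries of $\mathbb{R}^3$.

\begin{theorem}\label{classification}
Let $\varepsilon$ be the constant of Lemma \ref{fixed}.
\begin{enumerate}
\item[(i)] Every set of data on $D_r$ with $r\|Y_0\|\le\varepsilon$ defines, through (\ref{integral}) and (\ref{forms}), a smooth umbilic free C2 pair in normal coordinates. It is defined on any simply connected neighborhood of the origin where $a,b>0$.
\item[(ii)] Conversely, a smooth C2 pair is either totally umbilic, and then consists of pieces of planes or of spheres of equal radius, or it has only isolated umbilic points. Fix normal coordinates centred at any non-umbilic point. For every sufficiently small $r$, the restriction of the pair to $D_r$ is obtained as in (i) from exactly one set of data, namely
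\begin{equation}\label{data}
f=\zeta-T\zeta_{\bar z},\qquad g_j(\sigma)=w_j(\sigma i\alpha_j),\qquad \phi_0=\phi(0),\qquad \Psi_0=\Psi(0).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemmas \ref{fixed} and \ref{recover} and Proposition \ref{structure}.

In (ii), the assertion on umbilic points is Theorem \ref{hopf}. At a non-umbilic point, the function $Y$ of the pair is smooth on some disc $D_{r_0}$ and satisfies (\ref{diagonal}) and (\ref{xy}). For $r\le r_0$, formulas (\ref{data}) define a set of data on $D_r$, and $Y$ solves (\ref{integral}) with these data. Moreover
\[
r\|Y_0\|\le r\|Y\|+Cr^2\|Y\|^2,
\]
and $\|Y\|$ stays bounded as $r\to0$. So for small $r$ we have $r\|Y_0\|\le\varepsilon$ and $r\|Y\|\le2\varepsilon$, and $Y$ is the solution given by Lemma \ref{fixed}. The uniqueness statements in Lemma \ref{recover} and Proposition \ref{structure} show that the construction in (i) returns the given pair.

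Finally, any data that produce the pair on $D_r$ produce its function $Y$. By (\ref{integral}) they must satisfy (\ref{data}).
\end{proof}

\begin{remark}
Any data satisfy $r\|Y_0\|\le\varepsilon$ after restriction to a smaller disc. If $p_0^2\ne q_0^2$, the third fundamental forms are not conformal, so the pair is not a dual Ribaucour pair. If $p_0b_0+q_0a_0\ne0$, then $H(0)\ne0$ and the immersions are not congruent. If some $g_j$ is not analytic near zero, the pair is not real analytic, since the normal coordinates of an analytic pair are analytic.
\end{remark}

Theorem \ref{classification} does not give a normal form at an isolated umbilic point. We also do not know whether there are closed C2 pairs of genus greater than one, or closed pairs other than spheres in which both immersions are embeddings.

\end{document}
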